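\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\thit}{t_{hit}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{The Last Vacant Vertices:\\ Sharp Dispersion Times of Random Walks on Finite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In internal diffusion limited aggregation on an $n$-vertex graph, $n$ particles leave a common origin and each walks until it finds a vacant vertex. The particles move either sequentially or in parallel, and the dispersion time is the length of the longest walk. Rivera, Sauerwald, Stauffer and Sylvester conjectured that, from the worst origin, its expectation is $\Omega(n)$ on every graph. They also asked for its order on the two-dimensional torus and grid.

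We disprove the conjecture and show that the minimum over all $n$-vertex graphs is $\Theta(\sqrt n)$ for both processes. On the two-dimensional torus we show that the sequential and parallel dispersion times are asymptotic to $n\log^2n/(4\pi)$ and $n\log^2n/(2\pi)$. On the grid they are four times larger. We also determine both times up to constants on every vertex-transitive graph of bounded degree, by a formula involving only the volumes of balls. The formula rests on a localisation theorem valid on all graphs: the fluctuations of the process make the last $n^{1/7}$ vacant vertices look like a single point from the rest of the graph.
\end{abstract}

\section{Introduction}

Internal diffusion limited aggregation (IDLA) fills a graph with particles. On a connected graph $G$ with $n$ vertices, $n$ particles are placed at an origin $v$. Each follows a simple random walk until it reaches a vacant vertex, where it settles for good. Rivera, Sauerwald, Stauffer and Sylvester \cite{RSSS} studied this as a protocol for allocating resources in a network, under two schedules. In \emph{Sequential-IDLA} a particle is released once its predecessor has settled. In \emph{Parallel-IDLA} every unsettled particle takes one step per round.

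The \emph{dispersion time} is the length of the longest of the $n$ walks. We denote it by $\tau^v_{seq}$ or $\tau^v_{par}$, and put $t_{seq}=\max_v\E[\tau^v_{seq}]$ and $t_{par}=\max_v\E[\tau^v_{par}]$. It is shown in \cite{RSSS} that $t_{seq}\le t_{par}=O(\thit\log n)$, where $\thit$ is the maximum hitting time.

Upper bounds on the dispersion time follow from worst-case hitting times of sets. Lower bounds are harder, because they depend on \emph{which} vertices the process leaves until the end. If these vertices are scattered, or have large degrees, then the last particles find them quickly. This difficulty lies behind two questions of \cite{RSSS}: whether $t_{seq}=\Omega(n)$ always holds (Conjecture 7.1 there), and what the dispersion time is in two dimensions (Open Problem 1). We develop tools for locating the last vacant vertices and answer both.

\subsection{Our Contributions}

Our first result determines how quickly a graph can possibly be filled.

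\begin{theorem}[see Theorems \ref{thm:sqrt} and \ref{thm:fast}]\label{A}
Every connected graph with $m$ edges satisfies $t_{seq}=\Omega(\sqrt m)$. For every large $n$ there is a connected $n$-vertex graph with $t_{par}=O(\sqrt n)$. Hence the minima of $t_{seq}$ and of $t_{par}$ over connected $n$-vertex graphs are both $\Theta(\sqrt n)$.
\end{theorem}

The second result restricts the position of the last vacant vertices in an arbitrary graph. Let $H(w,x)$ be the expected hitting time of $x$ from $w$.

\begin{theorem}[see Theorem \ref{thm:loc}]\label{B}
Run Sequential-IDLA on any connected $n$-vertex graph from any origin, and let $U$ consist of the last $\lfloor n^{1/7}\rfloor$ vertices to be settled. For every $\xi:V\to[-1,1]$ with $\sum_w\xi(w)=0$,
\[
\E\Big[\max_{x,y\in U}\Big|\frac1n\sum_w\xi(w)\big(H(w,x)-H(w,y)\big)\Big|\Big]\le C\,\frac{\sqrt{\log n}}{n^{1/7}}\,\thit ,
\]
where $C$ is an absolute constant.
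\end{theorem}

So even when many distant regions are equally likely to be filled last, the process selects one of them while polynomially many particles remain. This gives a spectral lower bound on the dispersion time that needs no shape theorem (Theorem \ref{thm:spectral}). For transitive graphs it leads to a complete answer.

\begin{theorem}[see Theorem \ref{thm:trans}]\label{C}
Let $G$ be a connected vertex-transitive graph of degree $d$ and diameter $D$, in which balls of radius $r$ have $\beta(r)$ vertices. Then, with constants depending only on $d$,
\[
t_{seq},\,t_{par}=\Theta(\Lambda(G)),\qquad\text{where}\qquad\Lambda(G)=n\sum_{r=1}^{D}\frac{r\log(2r)}{\beta(r)} .
\]
\end{theorem}

For example, the slab $\mathbb Z_N^2\times\mathbb Z_M$ with $M\le N$ has dispersion time $\Theta(n+n\log^2n/M)$. In two dimensions we also find the leading constants.

\begin{theorem}[see Theorem \ref{thm:2d}]\label{D}
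On the $n$-vertex square torus, $t_{seq}\sim\frac1{4\pi}n\log^2n$ and $t_{par}\sim\frac1{2\pi}n\log^2n$. On the $n$-vertex square grid, $t_{seq}\sim\frac1{\pi}n\log^2n$ and $t_{par}\sim\frac2{\pi}n\log^2n$. The same asymptotics hold in probability, with the origin at a corner in the case of the grid.
\end{theorem}

The cover time of the torus is asymptotic to $\frac1\pi n\log^2n$ \cite{DPRZ}. Thus sequential dispersion, parallel dispersion and covering by a single walk take times in the ratio $1:2:4$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}\hline
Graphs & In \cite{RSSS} & $t_{seq}$ & $t_{par}$\\ \hline\hline
2-dimensional torus & $\Omega(n\log n)$, $O(n\log^2n)$ & $\sim\frac1{4\pi}n\log^2n$ & $\sim\frac1{2\pi}n\log^2n$\\ \hline
2-dimensional grid & $\Omega(n\log n)$, $O(n\log^2n)$ & $\sim\frac1{\pi}n\log^2n$ & $\sim\frac2{\pi}n\log^2n$\\ \hline
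transitive, bounded degree & special families & \multicolumn{2}{c|}{$\Theta(\Lambda(G))$}\\ \hline
minimum over all graphs & conjectured $\Theta(n)$ & \multicolumn{2}{c|}{$\Theta(\sqrt n)$}\\ \hline
\end{tabular}
\caption{Earlier bounds and the values proved here.}
\end{table}

\subsection{Techniques Used}

A martingale argument shows that the vacant vertices nearly minimise a potential determined by the starting points of the particles. This type of argument goes back to Lawler, Bramson and Griffeath \cite{LBG}, and to Jerison, Levine and Sheffield \cite{JLS}. In two dimensions the potential has a non-degenerate minimum. We exploit this through a self-improving estimate on the odometer, the number of steps taken from each vertex (compare \cite{LevPer}).

On a general graph the potential may have many minima, and we show that noise breaks the tie. We give the particles random signs, so that changing a few signs tilts the potential but hardly changes the law of the process. The idea is related to the isolation lemma \cite{MVV} and to the Aizenman--Wehr argument \cite{AW}. Its closest precedent for IDLA is the anti-concentration argument for the two halves of a binary tree in \cite[Lemma 5.15]{RSSS}.

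For the lower bound in Theorem \ref{A} we show that almost every vertex emits $\Omega(\log n)$ particles. A vertex can then stay vacant to the end only if its degree is $O(\sqrt m)$.

\subsection{Related Work}

To our knowledge, the best earlier bounds for the problems above are those of \cite{RSSS}. They include $t_{seq}=\Omega(m/\Delta)$ for graphs of maximum degree $\Delta$, and the order of the dispersion time on cycles, expanders and tori of dimension at least three. Most work on IDLA concerns the shape of the aggregate in an infinite graph, such as a lattice \cite{LBG,JLS} or a cylinder \cite{BSY}. It does not describe how a finite graph closes up.

The corresponding theory of cover times is well developed. The analogue of Theorem \ref{A} is Feige's bound $(1-o(1))n\log n$ \cite{Feige}, for which the clique is extremal. For dispersion the clique turns out to be far from extremal. Cover times are characterised up to constants in \cite{DLP}, and their fluctuations on transitive graphs are studied in \cite{BHT}. Like the latter paper, we use the structure theory of Tessera and Tointon \cite{TT}. For covering by several non-interacting walks, see \cite{HS,RSS}.

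\section{Preliminaries}

Throughout, $G=(V,E)$ is a simple connected graph with $n\ge2$ vertices and $m$ edges. Walks are not lazy, logarithms are natural, and w.h.p.\ means with probability $1-o(1)$. The letters $c,C$ denote positive constants which may change between occurrences. We write $\mu_S$ for the uniform distribution on $S$, and $\osc_Sf=\max_Sf-\min_Sf$. In Sequential-IDLA, $U_k$ is the vacant set at the moment it has $k$ elements.

Let $P$ be the transition matrix, $\pi$ the stationary distribution, $L=I-P$ and $\cE(f)=\langle f,Lf\rangle_\pi$. Let $\lambda_1,\dots,\lambda_{n-1}$ be the non-zero eigenvalues of $L$, with eigenfunctions $\phi_i$ orthonormal in $L^2(\pi)$. Put
\[
Z(x,y)=\sum_i\frac{\phi_i(x)\phi_i(y)}{\lambda_i},\qquad Z(\mu,y)=\sum_x\mu(x)Z(x,y)
\]
for a signed measure $\mu$. Let $T_S$ be the hitting time of $S$ by a walk, and let $\thit(S)=\max_w\E_w[T_S]$. We use the following standard facts \cite{AF}:
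\begin{equation}\label{eq:Z}
LZ(\cdot,y)=\frac{\one_y}{\pi(y)}-1,\qquad H(x,y)=Z(y,y)-Z(x,y),\qquad |Z|\le\thit,\qquad\sum_i\frac1{\lambda_i}\le\thit .
\end{equation}
If $R$ denotes effective resistance, then $H(x,y)+H(y,x)=2mR(x,y)$ and $\E_x[T_S]\le2mR(x,S)$. If $v$ minimises $Z(v,v)$, then $H(v,z)\ge H(z,v)$ for all $z$. Hence, as in \cite[Theorem 3.7]{RSSS},
\begin{equation}\label{eq:remote}
H(v,z)\ge mR(v,z)\ge m/\deg(z)\qquad(z\ne v).
\end{equation}
Kac's moment bound $\E_w[T_S^l]\le l!\,\thit(S)^l$ gives, for $\eta\ge\thit(S)$ and $0<\eps<1$,
\begin{equation}\label{eq:tail}
\Prb_w[T_S>t]\le\eps^{-1}e^{-(1-\eps)t/\eta}.
\end{equation}

We regard a parallel round as a sequence of single moves, made in order of index. Two known facts let us change the order of the moves.

\begin{fact}[Abelian property \cite{DF}]\label{abelian}
Place at most $n$ particles on $V$. Repeatedly choose a vertex holding at least two particles and let one of them take a random step, until no such vertex remains. The joint law of the final occupied set and of the numbers of steps taken from each vertex does not depend on how the choices are made.
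\end{fact}

\begin{fact}[{\cite[Theorems 4.1 and 4.8]{RSSS}}]\label{domination}
The variable $\tau^v_{par}$ stochastically dominates $\tau^v_{seq}$. It also dominates the length of the longest walk when turns are given to the particles according to any fixed sequence in which every index occurs infinitely often.
\end{fact}

In the \emph{$k$-hybrid} process, $n-k$ particles are settled sequentially and the other $k$ then leave $v$ in parallel. Its longest walk is also dominated by $\tau^v_{par}$. To see this, give each of the first $n-k$ particles $l$ consecutive turns, then cycle through all indices, and let $l\to\infty$.

\paragraph{Road Map.}
Section \ref{sec:bounds} contains bounds valid on all graphs. Section \ref{sec:loc} proves the localisation theorem and the spectral lower bound. Section \ref{sec:networks} treats transitive graphs and two-dimensional lattices, and Section \ref{sec:counter} constructs the graphs that are filled in time $O(\sqrt n)$. Green function estimates are collected in Appendix \ref{app}.

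\section{General Bounds}\label{sec:bounds}

\subsection{Upper Bounds}

The next lemma sharpens the phase argument of \cite[Theorem 3.3]{RSSS} so that no constant is lost in the exponent.

\begin{lem}\label{lem:phase}
Suppose that $k$ unsettled particles move in parallel, and that the vacant set $U$ has size $k$. Let $1\le j\le k$, and suppose $\thit(S)\le\eta$ for all $S\subseteq U$ with $|S|\ge j$. For $0<\eps<1$, the probability that at least $j$ particles are unsettled after $t$ more rounds is at most
\[
\frac{k}{j\eps}\,e^{-(1-\eps)t/\eta}.
\]
In particular, if $k\le2j$ then the expected time until fewer than $j$ remain is $O(\eta)$.
\end{lem}

\begin{proof}
Sample independent infinite trajectories for the particles. Let $S_i$ be the vacant set after $t$ rounds when particle $i$ is deleted. This set is independent of trajectory $i$.

An unsettled particle has had no effect on the others. So if particle $i$ is unsettled after $t$ rounds, then the vacant set equals $S_i$, and trajectory $i$ has not visited it. By \eqref{eq:tail}, the probability that $i$ is unsettled and at least $j$ vertices are vacant is at most $\eps^{-1}e^{-(1-\eps)t/\eta}$. Sum over $i$ and apply Markov's inequality. For the last claim take $\eps=1/2$ and sum over $t$.
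\end{proof}

\subsection{Lower Bounds}

\begin{thm}\label{thm:sqrt}
From any origin, the last vertex settled in Sequential-IDLA has degree at most $22\sqrt m$ w.h.p. Consequently $t_{seq}\ge c\sqrt m$ for an absolute constant $c>0$.
\end{thm}

Let $u(x)$ be the total number of steps taken from $x$ during the process. We first show that $u$ is rarely small.

\begin{lem}\label{lem:light}
Let $j=\lfloor(\log n)/25\rfloor$. For large $n$, the expected number of vertices $x$ with $u(x)<j$ is at most $n^{0.3}$.
\end{lem}

\begin{proof}
Fix $x\ne v$. Release particles one at a time from $v$, and stop each one when it reaches either $x$ or a vacant vertex. Let $N$ be the number of the first $n$ particles that stop at $x$. All these moves are allowed in Fact \ref{abelian}, and completing the process takes at least $N-1$ steps from $x$. Thus $\Prb[u(x)<j]\le\Prb[N\le j]$.

Let $\emptyset=A_0\subset A_1\subset\cdots$ be the successive occupied subsets of $V\setminus\{x\}$. Let $p_i$ be the probability that a particle stops at $x$ when the occupied set is $A_i$. The sequence $(p_i)$ is non-decreasing. Once it reaches $1$ the set stops growing, and we define all later terms to be $1$. Given $(A_i)$, the numbers $Y_i$ of particles stopped at $x$ in the successive stages are independent, with $\Prb[Y_i\ge l]=p_i^l$.

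If $N\le j$ then $\sum_{i<n-j}Y_i\le j$. Writing $s=\sum_{i<n-j}p_i$, we get
\[
\Prb[N\le j\mid(A_i)]\le10^j\prod_{i<n-j}\E\big[10^{-Y_i}\mid(A_i)\big]\le10^j\prod_{i<n-j}(1-0.9p_i)\le10^je^{-0.9s}.
\]
Let $k=j+\lceil100\log n\rceil$ and $Q=\prod_{i<n-k}(1-p_i)$. The modified process agrees with Sequential-IDLA until $x$ is visited, so $\E[Q]=\Prb[x\in U_k]$. If $s\le2\log n$, monotonicity gives $p_i\le s/(k-j)\le1/50$ for $i<n-k$, and hence $Q\ge e^{-1.1s}$. In all cases, therefore, $e^{-0.9s}\le n^{-1}+Q^{0.8}$. By Jensen's inequality,
\[
\Prb[u(x)<j]\le10^j\big(n^{-1}+\Prb[x\in U_k]^{0.8}\big).
\]
Since $\sum_x\Prb[x\in U_k]=k$, H\"older's inequality bounds the sum over $x\ne v$ by $10^j(1+n^{0.2}k^{0.8})$. As $10^j\le n^{0.093}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
Fix $z\ne v$. Let $a_t$ be the sum of $1/\deg(x)$ over those of the first $t$ moves that start at a neighbour $x$ of $z$. Such a move enters $z$ with probability $1/\deg(x)$, so $e^{a_t}\one\{z\text{ is vacant after }t\text{ moves}\}$ is a supermartingale. It ever exceeds $n^2$ with probability at most $n^{-2}$. The last vertex is vacant until the final move. Hence, with probability at least $1-1/n$, the last vertex $z$ satisfies
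\[
\sum_{x\sim z}\frac{u(x)}{\deg(x)}\le2\log n+1 .
\]

By Lemma \ref{lem:light}, w.h.p.\ at most $n^{1/3}$ vertices have $u(x)<j$. If $\deg(z)<2n^{1/3}$ there is nothing to prove. Otherwise the set $B$ of neighbours of $z$ with $u(x)\ge j$ has size at least $\deg(z)/2$, and $\sum_{x\in B}1/\deg(x)\le60$ for large $n$. By Cauchy--Schwarz,
\[
\frac{\deg(z)^2}4\le\sum_{x\in B}\frac1{\deg(x)}\sum_{x\in B}\deg(x)\le120m .
\]
This proves the first claim. With the origin chosen as in \eqref{eq:remote}, the last walk then has expected length at least $(1-o(1))\sqrt m/22$. For bounded $n$ use $t_{seq}\ge1$.
\end{proof}

\section{Coupling and Localisation}\label{sec:loc}

In this section we fix the origin $v$ and write $h=\thit$. By \eqref{eq:Z}, the following is a restatement of Theorem \ref{B}.

\begin{thm}\label{thm:loc}
Let $\xi:V\to[-1,1]$ satisfy $\sum_w\xi(w)=0$, and put $\Phi=Z(\xi\mu_V,\cdot)$. For $k=\lfloor n^{1/7}\rfloor$,
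\[
\E[\osc_{U_k}\Phi]\le Chn^{-1/7}\sqrt{\log n}.
\]
\end{thm}

We use it to prove a lower bound in terms of the low-frequency part of $Z$. Define
\[
\mathcal I=\{i:\lambda_i\le n^{1/20}/h\},\qquad Z_*(x,y)=\sum_{i\in\mathcal I}\frac{\phi_i(x)\phi_i(y)}{\lambda_i},\qquad\zeta=\min_xZ_*(x,x).
\]

\begin{thm}\label{thm:spectral}
Suppose that the ratio of the maximum to the minimum degree is at most a constant $\alpha$, and that $\zeta\ge hn^{-1/20}$. Then for every origin $v$, w.h.p.\ $\tau^v_{seq}\ge\frac1{100}\,\zeta\log n$.
\end{thm}

\subsection{Vacant Vertices Nearly Minimise a Potential}

We allow particles to start anywhere. A particle that starts at a vacant vertex settles at once.

\begin{lem}\label{lem:min}
Start with vacant set $U$, and sequentially release $j$ particles from independent vertices with law $\mu$. Let $U'$ be the resulting vacant set, and put $\Psi=jZ(\mu,\cdot)-\sum_{w\in U}Z(w,\cdot)$. With probability at least $1-n^{-10}$,
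\[
\Psi(x)\le\min_V\Psi+h\big(2|U'|+10\sqrt{j\log n}\big)\qquad\text{for all }x\in U'.
\]
\end{lem}

\begin{proof}
Fix $x\in U$ and $y\in V$, and let $f=Z(\cdot,x)-Z(\cdot,y)$. By \eqref{eq:Z} we have $|f|\le2h$, $\osc_Vf\le2h$, and $Pf\ge f$ off $x$. Let $X_i$ be the vertex where particle $i$ settles. If $x$ is vacant when this particle is released, optional stopping shows that $f(X_i)-\mu(f)$ has non-negative conditional mean.

Apply Azuma's inequality to these increments, stopped once $x$ is occupied. The probability that $x\in U'$ and $\sum_if(X_i)<j\mu(f)-10h\sqrt{j\log n}$ is at most $n^{-12}$. Finally,
\[
\Psi(x)-\Psi(y)=j\mu(f)-\sum_if(X_i)-\sum_{w\in U'}f(w),
\]
and a union bound over $x,y$ completes the proof.
\end{proof}

Let $F=Z(v,\cdot)-Z(\mu_V,\cdot)$. Taking $U=V$ and $\mu=\delta_v$ gives $\Psi=nF-kZ(v,\cdot)$ when $k$ vertices remain. So for each $k$, with probability at least $1-n^{-10}$,
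\begin{equation}\label{eq:F}
\max_{U_k}F\le\min_VF+\frac hn\big(4k+10\sqrt{n\log n}\big).
\end{equation}

\subsection{Breaking Ties}

The next lemma is the coupling at the centre of the proof. It shows that any potential generated by the randomness of the starting points is almost constant on the last vacant vertices.

\begin{lem}\label{lem:ties}
Let $\nu$ be a probability distribution on $V$, let $b:V\to[-1,1]$ satisfy $\nu(b)=0$, and put $\psi=Z(b\nu,\cdot)$. Start with $M+k$ vacant vertices, where $k\ge1$. Release $M$ particles from independent vertices with law $\nu$, leaving the vacant set $U'$. Then for $1\le j\le M$,
\[
\E[\osc_{U'}\psi]\le Ch\Big(\frac{k+\sqrt{j\log n}}j+\frac j{\sqrt M}\Big).
\]
\end{lem}

\begin{proof}
The measures $\nu_\pm=(1\pm b)\nu$ are probability distributions with average $\nu$. We may therefore give each particle a fair random sign and start it from $\nu_+$ or $\nu_-$ accordingly. By Fact \ref{abelian}, the law of $U'$ given the signs depends only on the number $S\sim\operatorname{Bin}(M,1/2)$ of plus signs. Define
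\[
\overline a(s)=\E[\max\nolimits_{U'}\psi\mid S=s],\qquad\underline a(s)=\E[\min\nolimits_{U'}\psi\mid S=s].
\]
Both lie in $[-h,h]$.

For $s\le M-j$ we couple the cases $S=s$ and $S=s+j$. First release $s$ particles from $\nu_+$ and $M-s-j$ from $\nu_-$. From the resulting vacant set, release $j$ more particles either from $\nu_-$, leaving $U^-$, or from $\nu_+$, leaving $U^+$.

Apply Lemma \ref{lem:min} to these two continuations. Their potentials satisfy $\Psi_+-\Psi_-=2j\psi$. Put $\delta=h(2k+10\sqrt{j\log n})$. With probability at least $1-2n^{-10}$, all $x\in U^+$ and $y\in U^-$ satisfy
\[
\Psi_+(x)\le\Psi_+(y)+\delta\qquad\text{and}\qquad\Psi_-(y)\le\Psi_-(x)+\delta .
\]
Adding these gives $\psi(x)\le\psi(y)+\delta/j$. Hence
\[
\overline a(s+j)\le\underline a(s)+r,\qquad\text{where }r=\delta/j+4hn^{-10}.
\]
If we set $\overline a(s)=-h$ for $s>M$, this holds for all $0\le s\le M$. It follows that
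\[
\E[\osc_{U'}\psi]=\E[\overline a(S)-\underline a(S)]\le\E[\overline a(S)-\overline a(S+j)]+r .
\]
By unimodality, the total variation distance between $S$ and $S+j$ is at most $j\max_s\Prb[S=s]\le j/\sqrt M$. So the last expectation is at most $2hj/\sqrt M$.
\end{proof}

In IDLA the starting point is not random, but the point at which a particle first enters a given set is. We now show that this randomness generates enough potentials.

\begin{lem}\label{lem:approx}
Let $U\subseteq V$ be non-empty with $\osc_UF\le\eps$, where $\eps>0$. Let $\nu$ be the hitting distribution of $U$ from $v$, and let $\Phi$ be as in Theorem \ref{thm:loc}. Then there is $b:V\to[-1,1]$ with $\nu(b)=0$ and
\[
\osc_U\big(\Phi-2Z(b\nu,\cdot)\big)\le4\eps .
\]
\end{lem}

\begin{proof}
Put $\rho=\mu_V/\pi$ and $\kappa=\nu/(\eps\pi)$. Then $L\Phi=\xi\rho$. The function $\kappa$ is non-negative and not identically zero. By the maximum principle, $L+\kappa$ is invertible and its inverse preserves positivity. Let $\chi=(L+\kappa)^{-1}(\xi\rho)$.

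For $x\in U$, optional stopping gives $Z(\nu,x)=Z(v,x)+\E_v[T_U]$. So on $U$ the function $Z(\mu_V,\cdot)-Z(\nu,\cdot)$ differs from $-F$ by a constant. Adding a suitable constant to it, we obtain a function $W$ with $LW=\rho-\nu/\pi$ on $V$ and $\eps\le W\le2\eps$ on $U$. Then
\[
(L+\kappa)W=\rho+\frac\nu\pi\Big(\frac W\eps-1\Big)\ge\rho\ge|\xi\rho| ,
\]
and therefore $|\chi|\le W$. In particular $|\chi|\le2\eps$ on $U$.

Set $b=\chi/(2\eps)$ on $U$ and $b=0$ elsewhere. We have $L(\Phi-\chi)=\kappa\chi=2b\nu/\pi$. Integrating against $\pi$ gives $\nu(b)=0$. Thus $\Phi-\chi-2Z(b\nu,\cdot)$ is harmonic, hence constant, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Since $|\Phi|\le h$, we may assume that $n$ is large. Let $k_0=\lfloor n^{6/7}\rfloor$ and condition on $U=U_{k_0}$. By \eqref{eq:F}, outside an event of probability $n^{-10}$ we have $\osc_UF\le\eps:=Chn^{-1/7}$. Take $\nu$ and $b$ from Lemma \ref{lem:approx}.

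By Fact \ref{abelian}, we may first move each of the next $M=k_0-k$ particles until it hits $U$, and only then let the particles disperse. So $U_k$ has the law of the set $U'$ in Lemma \ref{lem:ties}. That lemma, with $j=\lfloor n^{2/7}\rfloor$, gives
\[
\E[\osc_{U_k}\Phi\mid U]\le4\eps+2\,\E[\osc_{U_k}Z(b\nu,\cdot)\mid U]\le Chn^{-1/7}\sqrt{\log n}.\qedhere
\]
\end{proof}

\subsection{From Localisation to Long Walks}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Put $\theta=1/20$, $k=\lfloor n^{1/7}\rfloor$ and $U=U_k$. Note that $n\pi\le\alpha$. Also $\zeta\to\infty$, because $h\ge\sum_i1/\lambda_i\ge(n-1)/2$.

\emph{Step 1: the low eigenfunctions are almost constant on $U$.} By \eqref{eq:Z} we have $|\mathcal I|\le n^\theta$, and $\phi_i(x)^2\le\lambda_iZ(x,x)\le n^\theta$ for $i\in\mathcal I$. Apply Theorem \ref{thm:loc} with $\xi=n\pi\phi_i/(\alpha n^{\theta/2})$, for which $\Phi=\phi_i/(\alpha n^{\theta/2}\lambda_i)$. Summing over $i$,
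\[
\E\Big[\sum_{i\in\mathcal I}\frac{\osc_U\phi_i}{\sqrt{\lambda_i}}\Big]\le C\alpha n^{2\theta-1/7}\sqrt{h\log n}\le C\alpha n^{1/8-1/7}\sqrt{\zeta\log n}.
\]
So w.h.p.\ the sum is at most $\sqrt\zeta/2$. By \eqref{eq:F}, w.h.p.\ also $\max_UF\le\min_VF+\eps$, where $\eps=Ch\sqrt{(\log n)/n}=o(\zeta)$. Condition on a set $U$ with both properties.

\emph{Step 2: $U$ is hard to hit.} Pick $x_0\in U$ and let $f=Z_*(x_0,\cdot)/Z_*(x_0,x_0)$. Then $\pi(f)=0$ and $\cE(f)=1/Z_*(x_0,x_0)\le1/\zeta$. Since $\phi_i(x_0)^2/\lambda_i\le Z_*(x_0,x_0)$ for $i\in\mathcal I$, Step 1 gives $f\ge1/2$ on $U$. The function $(1/2-f)_+$ therefore vanishes on $U$, has mean at least $1/2$, and has energy at most $1/\zeta$. Hence the least eigenvalue $\lambda$ of $L$ with zero boundary values on $U$ satisfies $\lambda\le4/\zeta$.

\emph{Step 3: $U$ is hard to hit from $v$.} Let $\varphi\ge0$ be a corresponding eigenfunction, extended by zero to $U$. Off $U$ we have $L\varphi=\lambda\varphi$. On $U$ we have $L\varphi\le0$, with $\sum_{x\in U}\pi(x)L\varphi(x)=-\lambda\pi(\varphi)$. Therefore
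\[
\varphi(v)-\mu_V(\varphi)=\langle\varphi,LF\rangle_\pi=\langle L\varphi,F-\min F\rangle_\pi\ge-\eps\lambda\pi(\varphi).
\]
As $\mu_V\ge\pi/\alpha$ and $\eps\lambda=o(1)$, we get $\varphi(v)\ge\pi(\varphi)/(2\alpha)$. Moreover $\varphi=\pi(\varphi)+Z(\pi L\varphi,\cdot)$, so $\max\varphi\le(1+2\lambda h)\pi(\varphi)\le9n^\theta\pi(\varphi)$. For $t=\lceil\zeta\log n/100\rceil$ and large $n$, it follows that
\[
\Prb_v[T_U>t]\ge(1-\lambda)^t\frac{\varphi(v)}{\max\varphi}\ge\frac{(1-4/\zeta)^t}{18\alpha n^\theta}\ge n^{-1/10}.
\]
The last $k$ particles have independent trajectories, and none can settle before hitting $U$. Since $kn^{-1/10}\to\infty$, w.h.p.\ one of them takes more than $t$ steps.
\end{proof}

Here is a first application, which requires no symmetry of the graph.

\begin{cor}\label{cor:quadratic}
Suppose that $G$ has bounded degree, that every ball of radius $r\ge1$ has $O(r^2)$ vertices, and that $\thit\le n^{1.01}$. Then for every origin $v$, w.h.p.\ $\tau^v_{seq}=\Omega(n\log^2n)$.
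\end{cor}

\begin{proof}
Fix $x$ and let $f(w)=\log_+\big(n^{0.495}/\max\{n^{0.49},\dist(x,w)\}\big)$. The volume bound gives $\pi(f)=o(1)$ and, summing over dyadic annuli, $\cE(f)=O((\log n)/n)$. Let $T=n^{0.97}$. By the Varopoulos--Carne bound \cite[Chapter 13]{LP}, the continuous-time walk from $x$ is w.h.p.\ within distance $n^{0.49}$ of $x$ at time $T$. Using Cauchy--Schwarz,
\[
c\log^2n\le\big(e^{-TL}f(x)-\pi(f)\big)^2\le\cE(f)\sum_ie^{-2\lambda_iT}\frac{\phi_i(x)^2}{\lambda_i}.
\]
Indices $i\notin\mathcal I$ have $\lambda_iT\ge n^{0.01}$ and contribute $o(1)$ to the sum. Thus $\zeta=\Omega(n\log n)$, and Theorem \ref{thm:spectral} applies.
\end{proof}

\section{Fundamental Networks}\label{sec:networks}

\subsection{Vertex-Transitive Graphs}

In this subsection constants may depend on the degree $d$.

\begin{thm}\label{thm:trans}
If $G$ is vertex-transitive, then $c\Lambda(G)\le t_{seq}\le t_{par}\le C\Lambda(G)$.
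\end{thm}

The lower bound uses the persistence of polynomial growth, in the following special case.

\begin{fact}[Tessera and Tointon \cite{TT}; for Cayley graphs \cite{TT18}]\label{growth}
There are absolute constants $r_0,C_0$ with the following property. If a connected vertex-transitive graph has $\beta(r)\le r^{5/2}$ for some $r\ge r_0$, then $\beta(s)\le C_0(s/r)^2\beta(r)$ for all $s\ge r$.
\end{fact}

Put $w(r)=nr^2/\beta(r)$. Below, sums over $r$ run over the powers of two in $[1,D]$. Since $\beta$ is increasing, $\Lambda(G)=\Theta\big(\sum_rw(r)\log(2r)\big)$, and this is $\Omega(n)$. By transitivity, if a set $I$ of indices corresponds to a union of eigenspaces, then
\begin{equation}\label{eq:diag}
\sum_{i\in I}\phi_i(x)^2=|I|\qquad\text{for every }x.
\end{equation}

\begin{proof}[Proof of the upper bound]
We first count eigenvalues, using the averaging argument of Coulhon and Saloff-Coste \cite{CSC}. Let $A_rf(x)$ be the mean of $f$ over the ball of radius $r$ about $x$. Choose $X_0$ uniformly and $X_r$ uniformly in that ball about $X_0$. Join them by a uniformly chosen geodesic $X_0,\dots,X_r$, repeating the endpoint as needed. The law of this path is invariant under automorphisms, so each $X_i$ is uniform. Hence
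\[
\|f-A_rf\|_\pi^2\le r\sum_{i<r}\E\big[(f(X_i)-f(X_{i+1}))^2\big]\le2dr^2\cE(f).
\]
Thus $\|A_r\phi_i\|_\pi\ge1/2$ whenever $\lambda_i\le1/(8dr^2)$. The squared Hilbert--Schmidt norm of $A_r$ is $n/\beta(r)$, and the constant function contributes $1$ to it. So there are at most $4(n/\beta(r)-1)$ such indices, and none if $r\ge D$.

Let $I_1=\{i:\lambda_i>1/(32d)\}$, and let $I_r=\{i:1/(32dr^2)<\lambda_i\le1/(8dr^2)\}$ for $r=2,4,\dots$. Then $|I_r|\le Cn/\beta(r)$. For a non-empty set $S$, \eqref{eq:diag} and Parseval's identity give $\sum_{i\in I_r}\mu_S(\phi_i)^2\le\min\{|I_r|,n/|S|\}$. Since $LZ(\mu_S,\cdot)=-1$ off $S$, optional stopping and Cauchy--Schwarz within each $I_r$ yield
\begin{equation}\label{eq:sets}
\thit(S)\le2\max_x|Z(\mu_S,x)|\le C\sum_rw(r)\min\Big\{1,\sqrt{\beta(r)/|S|}\Big\}.
\end{equation}

Apply Lemma \ref{lem:phase} with $j$ running over the powers of two. This gives $t_{par}\le C\sum_rw(r)\log(2\beta(r))$. If $\beta(r)\le r^3$, the $r$th term is at most $3w(r)\log(2r)$. Otherwise it is $O(nr^{-1/2})$. So $t_{par}\le C\Lambda(G)$.
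\end{proof}

\begin{proof}[Proof of the lower bound]
By \eqref{eq:remote} we have $t_{seq}\ge n/2$, so we may assume that $n$ is large. Let $r_1$ be the least integer $r\ge r_0$ with $\beta(r)\le r^{5/2}$. Then $r_1=O(n^{2/5})$, and the scales $r<r_1$ contribute $O(n)$ to $\sum_rw(r)\log(2r)$. We claim that
\begin{equation}\label{eq:mono}
\beta(s)\le C(s/r)^2\beta(r),\quad\text{that is,}\quad w(r)\le Cw(s),\qquad\text{for }s\ge r\ge r_1.
\end{equation}
For $r\le C_0^2r_1$ this follows from Fact \ref{growth} at $r_1$. For larger $r$, Fact \ref{growth} at $r_1$ gives $\beta(r)\le r^{5/2}$, so it applies again at $r$.

Note that $w(D)=D^2$. If $D\le\sqrt n/\log n$, then \eqref{eq:mono} gives $\Lambda(G)\le C(n+D^2\log^2n)=O(n)$, and we are done. So suppose $D>\sqrt n/\log n$. Then \eqref{eq:sets} and \eqref{eq:mono} give $\thit\le C(n+D^2\log n)\le CD^2\log^2n$.

Let $\mathcal R$ be the set of powers of two in $[Dn^{-1/100},D/10]$. It has $\Omega(\log n)$ elements, all larger than $r_1$. The $O(\log n)$ scales between $r_1$ and $\mathcal R$ are controlled by \eqref{eq:mono}. The $O(1)$ scales above $\mathcal R$ are controlled by $w(2r)\le4w(r)$. Hence
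\begin{equation}\label{eq:top}
\Lambda(G)\le Cn+C\log n\sum_{r\in\mathcal R}w(r).
\end{equation}

For $r\in\mathcal R$, take a maximal set of vertices at mutual distances greater than $5r$ that contains two vertices at distance $D$. It has at least $\max\{2,n/\beta(5r)\}$ elements. The functions $(2r-\dist(x,\cdot))_+$ centred at these vertices have disjoint, non-adjacent supports. Each has Rayleigh quotient at most $\beta(2r)/(r^2\beta(r))\le C/r^2$. By the min-max principle and \eqref{eq:mono}, at least $cn/\beta(r)$ non-zero eigenvalues are at most $C/r^2$.

These eigenvalues have indices in $\mathcal I$, because $C/r^2\le Cn^{1/50}/D^2\le n^{1/20}/\thit$. By \eqref{eq:diag} and a geometric series,
\[
\zeta=\sum_{i\in\mathcal I}\frac1{\lambda_i}\ge c\sum_{r\in\mathcal R}r^2\,\big|\{i:\lambda_i\le C/r^2\}\big|\ge c\sum_{r\in\mathcal R}w(r).
\]
As $\mathcal I\ne\emptyset$, we also have $\zeta\ge\thit n^{-1/20}$. Theorem \ref{thm:spectral} gives $t_{seq}\ge c\zeta\log n$. Together with $t_{seq}\ge n/2$ and \eqref{eq:top}, this completes the proof.
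\end{proof}

\subsection{Two-Dimensional Tori and Grids}

Let $n=N^2$ and $o=(0,0)$. We treat two graphs together. For the torus $\mathbb Z_N^2$, put $\omega=1$ and $z=(\lfloor N/2\rfloor,\lfloor N/2\rfloor)$. For the grid $\{0,\dots,N-1\}^2$, put $\omega=4$ and $z=(N-1,N-1)$. In this subsection $|x-y|$ is Euclidean distance in the torus or grid, $\pi$ is the usual constant, and
\[
\mathfrak t=\frac\omega\pi\,n\log^2n .
\]

\begin{thm}\label{thm:2d}
We have $\tau^o_{seq}/\mathfrak t\to1/4$ and $\tau^o_{par}/\mathfrak t\to1/2$ in probability. Moreover $t_{seq}\sim\mathfrak t/4$ and $t_{par}\sim\mathfrak t/2$.
\end{thm}

By Corollary \ref{cor:quadratic}, the order is $n\log^2n$ from every other origin of the grid as well.

Let $g$ be the symmetric Green function determined by $\sum_wg(w,y)=0$ and
\begin{equation}\label{eq:g}
(P-I)g(\cdot,y)(w)=\frac4{\deg(w)}\Big(\frac1n-\one\{w=y\}\Big).
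\end{equation}
The following estimates are derived in Appendix \ref{app}.

\begin{lem}\label{lem:green}
Let $\nabla_w$ denote a difference along an edge in the variable $w$.
\begin{enumerate}
\item[(i)] $-C\le g(x,y)\le\frac{2\omega}\pi\log\frac N{1+|x-y|}+C$, and $g(x,z)=\frac{2\omega}\pi\log\frac N{1+|x-z|}+O(1)$.
\item[(ii)] $|\nabla_wg(w,x)|\le C(1+|w-x|)^{-1}$ and $|\nabla_w\nabla_xg(w,x)|\le C(1+|w-x|)^{-2}$.
\item[(iii)] For some $c_0>0$, the function $\gamma(x)=n(g(o,x)-g(o,z))$ satisfies
\[
c_0|x-z|^2-C\log n\le\gamma(x)\le C(1+|x-z|^2)\log n .
\]
\end{enumerate}
\end{lem}

The main step is to show that the vacant set is almost as compact as its size allows.

\begin{lem}\label{lem:hole}
Run the sequential, parallel or $k'$-hybrid process from $o$, for any $k'$. W.h.p., at every moment when $k\ge\log^3n$ vertices are vacant, each vacant vertex $y$ satisfies $|y-z|^2\le Ck\log n$.
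\end{lem}

\begin{proof}
At a given moment, let $X_1,\dots,X_n$ be the positions of the particles. Let $\tilde u(w)$ be $4/\deg(w)$ times the number of steps taken from $w$ so far. For $x\in V$ put
\[
f_x=g(\cdot,x)-g(\cdot,z),\qquad\Gamma_x(w)=\max_{w'\sim w}\big(f_x(w')-f_x(w)\big)^2 .
\]
By \eqref{eq:g}, as the moves are made,
\[
M_x=\sum_i\big(f_x(X_i)-f_x(o)\big)+\tilde u(x)-\tilde u(z)
\]
is a martingale. Its increments are bounded by Lemma \ref{lem:green}(ii), and its predictable quadratic variation is at most $Q_x=\sum_w\tilde u(w)\Gamma_x(w)$.

The expected total number of moves is at most $n\thit=O(n^2\log n)$, so w.h.p.\ there are at most $n^3$ moves. Apply Freedman's inequality \cite{Freedman}, with a union bound over $x$ and over the $O(\log n)$ dyadic ranges of $Q_x$. We find that w.h.p., for all $x$ and at all times,
\begin{equation}\label{eq:freedman}
|M_x|\le C\big(\sqrt{Q_x\log n}+\log n\big).
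\end{equation}

The rest of the proof is deterministic. Consider a moment with $k\ge\log^3n$ vacant vertices, and set
\[
\rho(x)=|x-z|^2+k,\qquad A=\max_x\tilde u(x)/\rho(x).
\]
Lemma \ref{lem:green}(ii) gives $\sum_w\Gamma_x(w)\le C\log n$. It also gives $\Gamma_x(w)\le C|x-z|^2/|w-z|^4$ when $|w-z|>4|x-z|+4$. For all other $w$ we have $\rho(w)\le C\rho(x)$. Therefore $Q_x\le A\sum_w\rho(w)\Gamma_x(w)\le CA\rho(x)\log n$. By \eqref{eq:freedman} and the AM--GM inequality,
\[
|M_x|\le\tfrac{c_0}2\rho(x)+C(A+1)\log^2n .
\]

The settled particles occupy all but $k$ vertices, and $k$ particles are unsettled. Since $\sum_wf_x(w)=0$ and $|f_x|\le C\log n$, we have $|\sum_if_x(X_i)|\le Ck\log n$. Consequently
\begin{equation}\label{eq:odo}
|\tilde u(x)-\tilde u(z)-\gamma(x)|\le\tfrac{c_0}2|x-z|^2+C(k\log n+A\log^2n).
\end{equation}
A vacant vertex $y$ has $\tilde u(y)=0$, so Lemma \ref{lem:green}(iii) gives
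\begin{equation}\label{eq:vacant}
\tilde u(z)+\tfrac{c_0}2|y-z|^2\le C(k\log n+A\log^2n).
\end{equation}
Substituting this bound on $\tilde u(z)$ into \eqref{eq:odo} gives $\tilde u(x)\le C\rho(x)\log n+CA\log^2n$ for every $x$. Since $\rho(x)\ge\log^3n$, we get $A\le C\log n+CA/\log n$. Hence $A\le C\log n$, and \eqref{eq:vacant} proves the lemma.
\end{proof}

Next we estimate the chance of avoiding a small ball about $z$. For $0<b<1$ define
\[
B_b=\{x:|x-z|^2\le n^{1-b}\log^2n\},\qquad W=\{x:g(x,z)\le(\log n)^{1/4}\}.
\]
Note that $o\in W$. We round times of the form $s\mathfrak t$ up to multiples of $\ell=\lceil n\sqrt{\log n}\rceil$.

\begin{lem}\label{lem:avoid}
Fix $s>0$ and $0<b<1$. From any vertex of $W$, a walk of length $s\mathfrak t$ avoids $B_b$ and ends in $W$ with probability at least $n^{-s/b-o(1)}$.
\end{lem}

\begin{proof}
Consider $\ell$ steps from $w\in W$. We use the standard bound $P^t(w,x)\le C/\min\{t,n\}$. By Lemma \ref{lem:green}(i), $|V\setminus W|=o(n/\log n)$, so the walk ends outside $W$ with probability $o(1/\log n)$. The same bound shows that the expected number of visits to vertices of degree less than four is $O(N\log n)=o(\ell)$.

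Apply optional stopping to the non-negative function $g(\cdot,z)+C$, using \eqref{eq:g}. This gives
\[
\Prb_w[T_{B_b}\le\ell]\le\frac{g(w,z)+C+(1+o(1))\ell/n}{\min_{B_b}g(\cdot,z)}=(1+o(1))\frac{\ell\log n}{b\,\mathfrak t}.
\]
The right side has order $(\log n)^{-1/2}$. Now multiply the success probabilities of $s\mathfrak t/\ell$ consecutive blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
Let $|S|=k$. A ball of radius $r\ge1$ has $O(r^2)$ vertices. So by Lemma \ref{lem:green}(i), the function $k^{-1}\sum_{y\in S}g(\cdot,y)$ lies between $-C$ and $\frac\omega\pi\log(n/k)+C$. Off $S$ its expected increment is at least $1/n$. Hence, for a constant $C_1$,
\begin{equation}\label{eq:2dhit}
\thit(S)\le\frac\omega\pi\,n\big(\log(n/k)+C_1\big).
\end{equation}
The two upper bounds below hold uniformly over the origin.

\emph{Sequential upper bound.} By the AM--GM inequality,
\[
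\frac{(\log n+C_1)^2}{4(\log(n/k)+C_1)}\ge\max\Big\{\log k,\ \frac{\log n}4\Big\}.
\]
Fix $\delta>0$, and use \eqref{eq:tail} and \eqref{eq:2dhit} with $\eps$ small. The particle that faces $k$ vacant vertices takes more than $(1/4+\delta)\mathfrak t$ steps with probability $O(k^{-1}n^{-\delta/2})$. The sum over $k$ is $o(1)$.

\emph{Sequential lower bound.} Let $k=\lfloor\sqrt n\rfloor$. By Lemma \ref{lem:hole}, w.h.p.\ $U_k\subseteq B_{1/2}$. By Lemma \ref{lem:avoid}, each of the last $k$ trajectories independently avoids $B_{1/2}$ for $s\mathfrak t$ steps with probability at least $n^{-2s-o(1)}$. If $s<1/4$, then w.h.p.\ one of them does so.

\emph{Parallel upper bound.} Fix a large integer $J$, and put $k_i=\lceil n^{1-i/J}\rceil$ and $s_i=(i+2)/J^2$. By \eqref{eq:2dhit}, sets of size at least $k_{i+1}$ have hitting time at most $\big(\frac{i+1}J+o(1)\big)\mathfrak t/\log n$. Lemma \ref{lem:phase}, with $\eps$ small in terms of $J$, gives the following for $0\le i<J$.
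\begin{itemize}
\item[$(*)$] If at most $k_i$ particles are unsettled, then w.h.p.\ fewer than $k_{i+1}$ are unsettled after $s_i\mathfrak t$ more parallel rounds.
\end{itemize}
Since $k_J=1$, w.h.p.\ the process ends within $\sum_{i<J}s_i\mathfrak t=\big(\frac12+\frac3{2J}+o(1)\big)\mathfrak t$ rounds.

\emph{Parallel lower bound.} By the remark after Fact \ref{domination}, it suffices to find a long walk in the $k_1$-hybrid process. Divide its parallel part into stages $i=1,\dots,I$, where $I=J-\lceil\sqrt J\rceil$ and stage $i$ lasts $s_i\mathfrak t$ rounds. By $(*)$ and Lemma \ref{lem:hole}, w.h.p.\ the vacant set lies in $B_{i/J}$ throughout stage $i$, for every $i$.

Sample infinite trajectories for the last $k_1$ particles. By Lemma \ref{lem:avoid}, each of them independently avoids $B_{i/J}$ during stage $i$, for all $i$, with probability at least $n^{-a-o(1)}$. Here
\[
a=\sum_{i=1}^I\frac{i+2}{Ji}\le\frac{I+2+2\log J}J<1-\frac1J
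\]
for large $J$. As $k_1\ge n^{1-1/J}$, w.h.p.\ some trajectory does so. The corresponding particle is still unsettled after $\sum_{i=1}^Is_i\mathfrak t\ge I^2\mathfrak t/(2J^2)$ steps. Letting $J\to\infty$ in the two parallel bounds proves convergence in probability.

\emph{Expectations.} Lemma \ref{lem:phase} with $j=1$ gives $\Prb[\tau^v_{par}>t]\le2ne^{-t/(2\thit)}$, and $\thit=O(n\log n)$. So the variables $\tau^v_{par}/\mathfrak t$, and with them $\tau^v_{seq}/\mathfrak t$, are uniformly integrable. The asymptotics of $t_{seq}$ and $t_{par}$ follow.
\end{proof}

\section{A Counterexample to the Linear Lower Bound}\label{sec:counter}

\begin{thm}\label{thm:fast}
For every large $n$ there is a connected $n$-vertex graph with $O(n)$ edges and $t_{par}=O(\sqrt n)$.
\end{thm}

Theorem \ref{thm:sqrt} suggests what is needed: the last vertices should have degree of order $\sqrt n$, whatever the origin. We arrange this by placing two cliques behind bottlenecks, so that the traffic needed to fill them first fills all vertices of smaller degree.

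Let $q=\lfloor n^{1/8}\rfloor$. A \emph{wing} consists of disjoint sets $K$, $Y$ and $M$, of sizes $q^4$, $q^2$ and $q^6$, with the following edges.
\begin{itemize}\itemsep0pt
\item The set $K$ is a clique.
\item The sets $K$ and $Y$ are each split into $q$ equal groups, and corresponding groups are completely joined. So a vertex of $Y$ has $q^3$ neighbours in $K$, and a vertex of $K$ has $q$ neighbours in $Y$.
\item The set $Y$ is completely joined to $M$.
\end{itemize}
Take two wings and a hub $\star$. In each wing, join $\star$ to a set $M'\subset M$ of size $q^5$. Finally, attach leaves to $\star$ until there are $n$ vertices. This graph has $O(n)$ edges. We call the leaves and the vertices of the two sets $M$ \emph{light}.

\begin{lem}\label{lem:winghit}
Every non-empty set $S$ satisfies $\thit(S)\le C(q^3+q^8/|S|)$. If $S$ contains no light vertex, then $\thit(S)\le C(q^3+q^4/|S|)$.
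\end{lem}

\begin{proof}
Each $y\in Y$ is joined to $\star$ by $q^5$ edge-disjoint paths of length two. So $R(\star,y)\le2q^{-5}$ and $H(y,\star)=O(q^3)$. A walk from a light vertex reaches $\star$ or a set $Y$ in one step. A walk from $K$ reaches $Y$ in $O(q^3)$ expected steps. Hence $\thit(S)\le Cq^3+Cq^8R(\star,S)$.

At the cost of a constant factor, we may assume that $S$ lies in one of the eight parts of the graph. If $S$ consists of leaves, then $R(\star,S)=1/|S|$. If $S\subseteq M$, routing through one vertex of $Y$ gives $R(\star,S)\le2q^{-5}+1/|S|$. If $S\subseteq Y$ or $S=\{\star\}$, then $R(\star,S)\le2q^{-5}$.

If $S\subseteq K$, send a unit flow uniformly from $\star$ to $M'$, then to $Y$, then to $K$. From each vertex of $K\setminus S$, send it on uniformly to $S$. The energy of this flow is at most $3q^{-5}+1/(q^4|S|)$, and Thomson's principle applies.
\end{proof}

\begin{lem}\label{lem:wingorder}
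For Parallel-IDLA from any origin, the following holds with probability at least $1-2ne^{-q/4}$. Whenever at most $q^4/2$ vertices are vacant, no light vertex is vacant.
\end{lem}

\begin{proof}
Fix a wing and $x\in M$. Given the past, a step from $Y$ goes to $x$ with probability $1/(q^6+q^3)$, and it is $q^3$ times as likely to go to $K$. So the probability that $q^4/2$ steps from $Y$ to $K$ occur while $x$ is vacant is at most $(1+q^{-3})^{-q^4/2}\le e^{-q/4}$. The probability that $q^7$ steps from $Y$ occur while $x$ is vacant is at most $e^{-q/2}$. Similarly, the probability that $q^6$ steps from $\star$ into a given wing occur while a given leaf is vacant is at most $(1+q^{-5})^{-q^6}\le e^{-q/2}$.

Suppose none of these events occurs. Consider a moment with at most $q^4/2$ vacant vertices, and so at most $q^4/2$ unsettled particles. Take either wing. If the origin is not in $K$, then at least $q^4/2$ particles have entered $K$ from $Y$. If the origin is in $K$, then at most $2q^4$ particles are still in $K\cup Y$, so at least $n-2q^4\ge q^7$ steps have been taken from $Y$. In both cases $M$ is full.

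One of the wings does not contain the origin. Its set $M$ is full, so at least $q^6$ steps have been taken from $\star$ into that wing. Hence all leaves are occupied.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
For each power of two $j$, consider the phase in which the number of vacant vertices lies in $[j,2j)$. By Lemmas \ref{lem:phase} and \ref{lem:winghit}, its expected length is $O(q^3+q^8/j)$, whatever the state at its start. So the phases with $j>q^4/4$ take $O(q^3\log n+q^4)$ expected rounds in total.

If $j\le q^4/4$, then by Lemma \ref{lem:wingorder} no light vertex is vacant at the start of the phase, except with probability at most $2ne^{-q/4}$. The expected length of such a phase is therefore $O(q^3+q^4/j+n^2e^{-q/4})$. Summing over $j$ gives $t_{par}=O(q^4)=O(\sqrt n)$.
\end{proof}

\section{Conclusions}

\subsection{Summary of Our Results}

Each of our lower bounds comes from a property of the last vacant vertices. On every graph the very last one has degree $O(\sqrt m)$ w.h.p., and this gives the optimal universal bound. On every graph the last $n^{1/7}$ of them are localised, and this determines the dispersion time of transitive graphs of bounded degree. In two dimensions they are confined to a nearly optimal ball at all polynomial scales, and this gives the leading constants.

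\subsection{Further Directions}

The constants in Theorem \ref{C} depend on the degree, and it would be interesting to find a formula that holds uniformly over all transitive graphs. We have proved concentration only for the torus and the grid. We expect that on transitive graphs of bounded degree the dispersion time concentrates exactly when $\Lambda(G)/n\to\infty$. Finally, Theorem \ref{thm:spectral} uses only the lowest frequencies. A version of Theorem \ref{B} that acts at every scale would extend it to much less homogeneous graphs.

\appendix
\section{Green Function Estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:green}]
\emph{The torus.} Here $g(x,y)=g_N(x-y)$, where $g_N(x)=\int_0^\infty(p_t(x)-1/n)\,dt$ and $p_t$ is the kernel of the rate-one continuous-time walk.

Parts (i) and (ii) are standard, and we recall their derivation from the estimates on $\mathbb Z^2$ in \cite[Chapters 2, 4 and 6]{LL}. Times $t>n$ contribute $O(1)$ to the integral. For $t\le n$, all lifts of $x$ to $\mathbb Z^2$ other than a nearest one contribute $O(1)$ in total. The local limit theorem then gives $g_N(x)=\frac2\pi\log\frac N{1+|x|}+O(1)$, which is (i).

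Let $a(x)=\frac2\pi\log|x|+\mathrm{const}+O(|x|^{-2})$ be the potential kernel of $\mathbb Z^2$. The function $g_N(x)+a(x)-|x|^2/n$ is harmonic and has bounded oscillation on $[-0.9N,0.9N]^2$. So its first and second differences on $[-0.6N,0.6N]^2$ are $O(1/N)$ and $O(1/n)$. Together with the expansion of $a$, this proves (ii).

For (iii), write $p_t(x)=q_t(x_1)q_t(x_2)$, where
\[
q_t(j)=\frac1N\sum_{-N/2<l\le N/2}e^{-t(1-\cos(2\pi l/N))/2}\cos(2\pi lj/N).
\]
By reflection, $q_t(j)$ decreases with the distance from $j$ to $0$ on the cycle. So it is least at $j_*=\lfloor N/2\rfloor$, and $p_t(x)\ge p_t(z)$ for all $x$ and $t$.

We have $|\cos l\theta-\cos l\theta'|\le l^2|\cos\theta-\cos\theta'|$. Hence, for a large constant $B$ and $t\in[Bn,(B+1)n]$, the terms $l=\pm1$ dominate the difference $q_t(j)-q_t(j_*)$. For such $t$ we have $q_t(j_*)\ge1/(2N)$ and
\[
q_t(j)-q_t(j_*)\ge\frac cN\Big(\cos\frac{2\pi j}N-\cos\frac{2\pi j_*}N\Big)\ge\frac{c|j-j_*|^2-C}{N^3}.
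\]
Integrating over this interval gives $\gamma(x)\ge c|x-z|^2-C$.

For the upper bound, note that $z$ minimises $g_N$, and that second differences of $g_N$ are $O(1/n)$ within distance $N/4$ of $z$. So $\gamma(x)\le C(1+|x-z|^2)$ in that range. Outside it, use $\gamma=O(n\log n)$.

\emph{The grid.} Fold $\mathbb Z_{2N}^2$ onto the grid by identifying $j$ with $-1-j$ in each coordinate. Then $g(x,y)=\sum_{y'}g_{2N}(x-y')$, where $y'$ runs over the four preimages of $y$. No preimage is closer to $x$ than $y$ is, and all preimages of $z$ are within distance $O(1)$ of $z$. This gives (i) and (ii). The antipodes of the four preimages of $o$ are also within distance $O(1)$ of $z$. So (iii) follows by adding four copies of the estimate for the torus.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AW} M. Aizenman and J. Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} 130 (1990).
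\bibitem{AF} D. Aldous and J. A. Fill. \emph{Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph, 2002.
\bibitem{BHT} N. Berestycki, J. Hermon and L. Teyssier. On the universality of fluctuations for the cover time. arXiv:2202.02255.
\bibitem{BSY} A. Bou-Rabee, V. Silvestri and A. Yadin. Gaussian fluctuations for internal DLA on cylinders. arXiv:2604.21142.
\bibitem{CSC} T. Coulhon and L. Saloff-Coste. Isop\'erim\'etrie pour les groupes et les vari\'et\'es. \emph{Rev. Mat. Iberoamericana} 9 (1993).
\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni. Cover times for Brownian motion and random walks in two dimensions. \emph{Ann. of Math.} 160 (2004).
\bibitem{DF} P. Diaconis and W. Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991).
\bibitem{DLP} J. Ding, J. R. Lee and Y. Peres. Cover times, blanket times, and majorizing measures. \emph{Ann. of Math.} 175 (2012).
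\bibitem{Feige} U. Feige. A tight lower bound on the cover time for random walks on graphs. \emph{Random Structures Algorithms} 6 (1995).
\bibitem{Freedman} D. A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975).
\bibitem{HS} J. Hermon and P. Sousi. Covering a graph with independent walks. arXiv:2104.00665.
\bibitem{JLS} D. Jerison, L. Levine and S. Sheffield. Logarithmic fluctuations for internal DLA. \emph{J. Amer. Math. Soc.} 25 (2012).
\bibitem{LBG} G. F. Lawler, M. Bramson and D. Griffeath. Internal diffusion limited aggregation. \emph{Ann. Probab.} 20 (1992).
\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{LevPer} L. Levine and Y. Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.} 30 (2009).
\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
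\bibitem{MVV} K. Mulmuley, U. V. Vazirani and V. V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7 (1987).
\bibitem{RSSS} N. Rivera, T. Sauerwald, A. Stauffer and J. Sylvester. The dispersion time of random walks on finite graphs. \emph{SPAA 2019}, 103--113. Statement numbers refer to the full version, arXiv:1808.09219.
\bibitem{RSS} N. Rivera, T. Sauerwald and J. Sylvester. Multiple random walks on graphs: mixing few to cover many. arXiv:2011.07893.
\bibitem{TT18} R. Tessera and M. Tointon. Properness of nilprogressions and the persistence of polynomial growth of given degree. \emph{Discrete Analysis} 2018:17.
\bibitem{TT} R. Tessera and M. Tointon. A finitary structure theorem for vertex-transitive graphs of polynomial growth. \emph{Combinatorica} 41 (2021).
\end{thebibliography}

\end{document}
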